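# From distributions to positive measures: a short proof of the Hewett–Moiola dimension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hewett and Moiola showed that Hausdorff dimension determines the maximal Sobolev regularity of distributions supported in a Borel set of measure zero. They also classified the possible behaviour at the threshold. We prove both results in full without Sobolev capacities. The main step is a short recursion that turns the mollifications of any nonzero distribution into a positive measure on its support.

## 1. Introduction

Let $1<p<\infty$, $p'=p/(p-1)$ and $L=1-\Delta$. The space $H^{s,p}$ consists of the tempered distributions $u$ on $\mathbb R^n$ with $L^{s/2}u\in L^p$. A set $E\subset\mathbb R^n$ is **$(s,p)$-null** if no nonzero $u\in H^{s,p}$ has $\operatorname{supp}u\subset E$. Let $s_E(p)$ be the infimum of the $s$ for which $E$ is $(s,p)$-null, and write $\dim$ for Hausdorff dimension.

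The main theorem of Hewett and Moiola is the following.

**Theorem A** ([HM, Theorem 2.12]). *Let $1<p<\infty$ and $E\subset\mathbb R^n$.*

*(i) If $-n/p'<s\le0$ and $\dim E<n+sp'$, then $E$ is $(s,p)$-null.*

*(ii) If $-n/p'\le s<0$ and $E$ is Borel and $(s,p)$-null, then $\dim E\le n+sp'$.*

*In particular, if $E$ is a nonempty Borel set of Lebesgue measure zero, then*
$$s_E(p)=\frac{\dim E-n}{p'},\qquad \dim E=\inf\{d: E\text{ is }((d-n)/p',p)\text{-null}\}.$$

They complete it by describing what happens at $s=s_E(p)$.

**Theorem B** ([HM, Proposition 2.14, Corollary 2.15, Theorem 4.5]). *Let $E$ be a nonempty Borel set of Lebesgue measure zero. Put $d=\dim E$ and $T_E=\{p: E\text{ is }((d-n)/p',p)\text{-null}\}$. If $d=n$, then $T_E=(1,\infty)$. If $d<n$, then $T_E$ is one of*
$$\emptyset,\qquad(1,p_*),\qquad(1,p_*],\qquad(1,\infty),$$
*where $1<p_*<\infty$. Every such pair $(d,T_E)$ is realised by a Cantor set.*

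### Previous proofs

The subject goes back to Frostman's work on measures and to Beurling [Be], who treated distributions for $n=1$, $p=2$. Littman [Li] proved (i) for compact sets with lower box dimension in place of Hausdorff dimension. Triebel and Winkelvoss [TW] obtained a dimension formula in Besov spaces with a more restrictive notion of support; see [HM, Remark 2.13].

The proof of Theorem A in [HM] combines four results:

1. the characterisation of nullity by a capacity defined with test functions equal to $1$ near the set;
2. the Adams–Polking theorem [AP], proved by smooth truncation of potentials, that this capacity is equivalent to Bessel capacity;
3. the capacitability of Borel sets for Bessel capacity;
4. the comparison of Bessel capacity with Hausdorff measure [AH, Theorems 5.1.9 and 5.1.13], which uses Frostman's lemma.

Theorem B also uses the comparison of different Bessel capacities and the Maz'ya–Havin criterion for Cantor sets [AH, Theorems 5.5.1 and 5.3.2].

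Part (i) alone can also be approached through the partitions of unity of Harvey and Polking [HP]. One then has to estimate a fractional Sobolev norm of a cutoff built from cubes of many sizes.

The underlying difficulty is that a distribution need not be a measure, let alone a positive one. Recent work in related spaces still makes this passage through capacities. Dobronravov [Do, §3] uses the minimax theorem and Netrusov's equivalence of Besov capacities. Bergqvist, Limani and Malman [BLM, Theorem 2.1] use equilibrium potentials.

### What is new

The theorems are known. The new part is the direct construction of the positive measure, in Lemma 1 and Proposition 3. For suitable mollifiers, each function $|u*\phi_k|$ is bounded by a local average of the next. We can therefore move a fixed amount of positive mass from each scale to the next while keeping it below $|u*\phi_k|$. The limit is the required measure, and (i) follows by Hölder's inequality. No cutoff function, truncation of potentials, interpolation of function spaces or extremal problem is needed.

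Sections 2 and 3 prove Theorem A, and Section 4 proves Theorem B. The other ingredients are classical, and we credit and prove them where they occur. This includes Frostman's lemma, which the appendix derives from the same Lemma 1. Beyond basic measure and distribution theory, we assume only the Hardy–Littlewood maximal theorem and, in the appendix, that nonempty Borel sets are continuous images of $\mathbb N^{\mathbb N}$.

### Notation

A *measure on $E$* means a nonzero finite positive Borel measure whose support is a compact subset of $E$.

For $k\ge0$, let $I_k=[-2^{-k},2^{-k}]^n$, and let $\mathcal D_k$ be the half-open dyadic cubes of side $2^{-k}$. The letter $Q$ always denotes a cube in one of these families, $\ell(Q)\le1$ is its side, and $cQ$ is its concentric dilate. For $d>0$, the dyadic Hausdorff content is
$$\gamma_d(E)=\inf\Big\{\sum_i\ell(Q_i)^d: E\subset\bigcup_iQ_i\Big\}.$$
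The covers may be taken disjoint. The content is countably subadditive and nonincreasing in $d$, and $\dim E=\inf\{d>0:\gamma_d(E)=0\}$.

Let $M$ be the Hardy–Littlewood maximal operator and $h_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. Since $h_t$ is a radially decreasing probability density, $h_t*|g|\le Mg$. For $b>0$ and $g$ an integrable function or a finite measure, taking Fourier transforms gives
$$L^{-b}g=\frac1{\Gamma(b)}\int_0^\infty t^{b-1}e^{-t}\,h_t*g\,dt.\tag{1}$$

For a test function $\phi$, write $\phi_k(x)=2^{kn}\phi(2^kx)$. Constants implied by $\lesssim$ are independent of scale and position.

## 2. Constructing a positive measure

The first lemma is modelled on the flow proof of Frostman's lemma [BP, Chapter 3], with the dyadic tree replaced by averages that may overlap. For a kernel $P$, write $Pv(x)=\int P(x,y)v(y)\,dy$.

**Lemma 1.** *For $k\ge0$, let $P_k\ge0$ be a symmetric Borel kernel such that $P_k1=1$ and $P_k(x,y)=0$ unless $x-y\in I_k$. Let $K$ be closed, and let $v_k\ge0$ be locally bounded Borel functions with*
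$$v_k\le P_kv_{k+1},\qquad v_k=0\text{ outside }K+2I_k,\qquad \int v_0>0.$$
*Then there is a measure $\mu$ on $K$ such that $\mu(Q)\le\int_{7Q}v_k$ for all $k\ge0$ and $Q\in\mathcal D_k$.*

*Proof.* Let $g_0=v_0\mathbf 1_B$, where the ball $B$ is chosen so that $\int g_0>0$. Suppose $0\le g_k\le v_k$. By hypothesis we can write
$$g_k=\theta_k\cdot P_kv_{k+1},\qquad 0\le\theta_k\le1,$$
with $\theta_k=0$ where $g_k=0$. Define
$$g_{k+1}=v_{k+1}\cdot P_k\theta_k.$$
Then $0\le g_{k+1}\le v_{k+1}$, so the recursion continues.

The functions $g_k$ and $g_{k+1}$ are the two marginals of $\theta_k(x)P_k(x,y)v_{k+1}(y)$, which vanishes unless $x-y\in I_k$. Hence they have the same integral, and $\int_Ug_{k+1}\le\int_{U+I_k}g_k$ for every open $U$. Iterating,
$$\int_Ug_j\le\int_{U+2I_k}g_k\le\int_{U+2I_k}v_k\qquad(j\ge k).$$

Each $g_j$ vanishes outside the bounded set $B+2I_0$ and outside $K+2I_j$. So a subsequence of $g_j\,dx$ converges weakly to a measure $\mu$ on $K$, and $\mu(U)\le\int_{U+2I_k}v_k$ for every open $U$. Take $U$ to be the interior of $3Q$. ∎

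We also need the standard bound on the growth of mollifications.

**Lemma 2.** *Let $a>0$, $u\in H^{-a,p}$, $f=L^{-a/2}u$ and $\phi\in C_c^\infty$. Then $|u*\phi_k|\lesssim2^{ka}Mf$ for $k\ge0$.*

*Proof.* Fix an integer $m>a/2$, and put $b=m-a/2$ and $\tau=4^{-k}$. Direct computation gives
$$|\phi_k|\lesssim h_\tau,\qquad |L^m\phi_k|\lesssim\tau^{-m}h_\tau,\qquad h_t\lesssim h_{2t},\qquad e^{-t}|L^mh_t|\lesssim t^{-m}h_{2t}.$$
Letting $L^m$ fall on either factor, we get
$$e^{-t}|h_t*L^m\phi_k|\lesssim\max(t,\tau)^{-m}h_{2t+\tau}.$$
Since $u*\phi_k=f*L^{-b}L^m\phi_k$, formula (1) gives
$$|u*\phi_k|\lesssim Mf\int_0^\infty t^{b-1}\max(t,\tau)^{-m}\,dt\lesssim\tau^{-a/2}Mf.\qquad∎$$

**Proposition 3.** *Let $a>0$ and $0\ne u\in H^{-a,p}$. There are a measure $\mu$ on $\operatorname{supp}u$ and a function $F\in L^p$ such that*
$$\ell(Q)^{a-n}\mu(Q)\le F(x)\qquad\text{whenever }x\in Q.\tag{2}$$

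*Proof.* Let $\rho$ be a smooth even probability density supported in $\varepsilon I_0$, where $\varepsilon\le1$. We use the classical infinite convolution $\phi=\rho_0*\rho_1*\rho_2*\cdots$ (cf. [Hö, §1.3]). It is the law of $\sum_{j\ge0}2^{-j}X_j$, where the $X_j$ are independent with density $\rho$. Because of the factor $\rho_0$, it is a smooth probability density. It is supported in $2\varepsilon I_0$ and satisfies
$$\phi_k=\rho_k*\phi_{k+1}.$$

As $\varepsilon\to0$ we have $u*\phi\to u$, so we can fix $\varepsilon$ with $u*\phi\ne0$. The triangle inequality gives
$$|u*\phi_k|\le\rho_k*|u*\phi_{k+1}|.$$
Thus Lemma 1 applies with $v_k=|u*\phi_k|$, $P_k(x,y)=\rho_k(x-y)$ and $K=\operatorname{supp}u$. By Lemma 2, the resulting measure satisfies, for $x\in Q\in\mathcal D_k$,
$$\mu(Q)\le\int_{7Q}|u*\phi_k|\lesssim\ell(Q)^{-a}\int_{7Q}Mf\lesssim\ell(Q)^{n-a}M(Mf)(x).$$
By the maximal theorem, we can take $F$ to be a multiple of $M(Mf)$. ∎

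## 3. Proof of Theorem A

A set of Lebesgue measure zero is $(s,p)$-null for all $s\ge0$, since then $H^{s,p}\subset L^p$. This covers the case $s=0$ of (i). From now on, let
$$a=-s>0,\qquad d=n-ap'.$$

**Part (i).** Here $d>0$. Suppose that $E$ is not $(-a,p)$-null, and take $\mu$ and $F$ from Proposition 3. By (2) and Hölder's inequality, any disjoint cubes $Q_i$ satisfy
$$\sum_i\mu(Q_i)\le\int F\sum_i\ell(Q_i)^{-a}\mathbf 1_{Q_i}\le\|F\|_{L^p(\bigcup_i Q_i)}\Big(\sum_i\ell(Q_i)^d\Big)^{1/p'}.\tag{3}$$
If the cubes cover $E$, the left side equals $\mu(\mathbb R^n)>0$. Hence $\gamma_d(E)>0$, and $\dim E\ge d$.

**Part (ii).** This is the usual Frostman argument. Here $d\ge0$. Suppose that $E$ is Borel and $d<\delta<\dim E$. By Frostman's lemma (see the appendix), there is a measure $\mu$ on $E$ with $\mu(B(x,r))\lesssim r^\delta$ for all $x$ and $r>0$. Summing over annuli of radii $2^i\sqrt t$ gives $\|h_t*\mu\|_\infty\lesssim t^{(\delta-n)/2}$. Also $\|h_t*\mu\|_1=\mu(\mathbb R^n)$, so $\|h_t*\mu\|_p\lesssim t^{(\delta-n)/(2p')}$. By (1),
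$$\|L^{-a/2}\mu\|_p\lesssim\int_0^\infty t^{\frac{\delta-d}{2p'}-1}e^{-t}\,dt<\infty.$$
Thus $\mu\in H^{-a,p}$, and $E$ is not $(-a,p)$-null.

**The formulas.** The last computation also applies to a point mass, with $d<\delta=0$. So no nonempty set is $(s,p)$-null for $s<-n/p'$. Altogether, a nonempty Borel set of measure zero is $(s,p)$-null for $s>(\dim E-n)/p'$, and is not $(s,p)$-null for $s<(\dim E-n)/p'$. Both formulas follow. ∎

**Remark.** Inequality (3) also gives the known endpoint result that a set of $\sigma$-finite Hausdorff measure $\mathcal H^d$, $0\le d<n$, is $((d-n)/p',p)$-null. Indeed, if $\mathcal H^d(A)<\infty$, then $A$ has disjoint dyadic covers with $\sum\ell(Q_i)^d$ bounded and $\sum\ell(Q_i)^n\to0$. By (3), $A$ is $\mu$-null, so countably many such sets cannot cover $\operatorname{supp}\mu$. This includes the nullity of countable sets and $d$-sets in [HM, Corollary 2.16 and Theorem 2.17].

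## 4. Proof of Theorem B

### An exact criterion

Define the dyadic Wolff energy
$$W_{d,p}(\mu)=\sum_Q\mu(Q)\Big(\frac{\mu(Q)}{\ell(Q)^d}\Big)^{p-1}.$$

**Proposition 4.** *Let $a>0$ and $d=n-ap'$. A set $E$ fails to be $(-a,p)$-null if and only if some measure $\mu$ on $E$ has $W_{d,p}(\mu)<\infty$.*

*Proof.* For a measure $\mu$ on $E$, put
$$\lambda_k=\sum_{Q\in\mathcal D_k}\ell(Q)^{a-n}\mu(Q)\mathbf 1_Q,\qquad \Lambda=\sup_k\lambda_k,\qquad S=\sum_k\lambda_k.$$
Since $(a-n)p+n=-d(p-1)$, we have $W_{d,p}(\mu)=\int\sum_k\lambda_k^p$. We claim that
$$\|\Lambda\|_p\le W_{d,p}(\mu)^{1/p}\le\|S\|_p\le\frac p{1-2^{-a}}\|\Lambda\|_p.\tag{4}$$
These are the dyadic inequalities of Muckenhoupt–Wheeden [MW] and Wolff [HW]; see also [COV]. Only the last needs proof, and we use Garsia's summation argument [Ga].

Let $S_k=\lambda_0+\dots+\lambda_k$, $S_{-1}=0$ and $D_k=S_k^{p-1}-S_{k-1}^{p-1}\ge0$. By the mean value theorem,
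$$S_N^p\le p\sum_{j\le N}\lambda_jS_j^{p-1}=p\sum_{k\le j\le N}\lambda_jD_k.$$
On each $Q\in\mathcal D_k$ the function $D_k$ is constant, and $\int_Q\lambda_j=2^{-ja}\mu(Q)$ for $j\ge k$. Hence $\int\lambda_jD_k=2^{-(j-k)a}\int\lambda_kD_k$, and
$$\frac{1-2^{-a}}p\int S_N^p\le\int\sum_{k\le N}\lambda_kD_k\le\int\Lambda S_N^{p-1}\le\|\Lambda\|_p\|S_N\|_p^{p-1}.$$
Divide by the finite positive number $\|S_N\|_p^{p-1}$ and let $N\to\infty$. This proves (4).

If $E$ is not $(-a,p)$-null, Proposition 3 gives a measure on $E$ with $\Lambda\le F\in L^p$. By (4), its energy is finite.

Conversely, suppose $W_{d,p}(\mu)<\infty$, so that $S\in L^p$ by (4). Let $0\le g\in L^{p'}$. If $t\ge4^{-k-1}$ and $y,z\in Q\in\mathcal D_k$, then $h_t(x-y)\lesssim h_{2t}(x-z)$ for all $x$, so $h_t*g(y)\lesssim Mg(z)$. Averaging over $z\in Q$ and integrating in $y$ gives
$$\int h_t*g\,d\mu\lesssim2^{ka}\int\lambda_k\,Mg.$$
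Use this in (1), with $k=0$ for $t\ge1/4$ and with $4^{-k-1}\le t<4^{-k}$ otherwise. We obtain
$$\int g\,L^{-a/2}\mu\lesssim\int S\,Mg\lesssim\|S\|_p\|g\|_{p'}.$$
Hence $\mu\in H^{-a,p}$. ∎

### The possible sets $T_E$

If $d=n$, the threshold is $s=0$, so $T_E=(1,\infty)$. Let $d<n$, $p\notin T_E$ and $q>p$. It suffices to show that $q\notin T_E$.

By Proposition 4, some measure $\mu$ on $E$ satisfies
$$W_{d,p}(\mu)=\int\sum_{Q\ni x}\Big(\frac{\mu(Q)}{\ell(Q)^d}\Big)^{p-1}d\mu(x)<\infty.$$
The integrand is finite $\mu$-almost everywhere. So for some $R$, the Borel set
$$A=\{x:\mu(Q)\le R\,\ell(Q)^d\text{ for all }Q\ni x\}$$
has $\mu(A)>0$. Then $\mu|_A$ is a measure on $E$, and
$$W_{d,q}(\mu|_A)\le\int_A\sum_{Q\ni x}\Big(\frac{\mu(Q)}{\ell(Q)^d}\Big)^{q-1}d\mu(x)\le R^{q-p}W_{d,p}(\mu)<\infty.$$
By Proposition 4, $q\notin T_E$.

### Every possibility occurs

Let $l_0=1$ and $0<l_j<l_{j-1}/2$. Starting from $[0,1]$, replace each interval at stage $j$ by its two closed end intervals of length $l_j$. Let $K$ be the $n$-fold product of the resulting Cantor set. We first recover the Maz'ya–Havin criterion.

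Suppose $l_j\le2^{-k}<l_{j-1}$. Then $K$ meets at most $2^{n(j+1)}$ cubes of $\mathcal D_k$. By Hölder's inequality, every probability measure on $K$ satisfies
$$\sum_{Q\in\mathcal D_k}\mu(Q)^p\gtrsim2^{nj(1-p)}.$$
The natural measure, which gives equal mass to the cubes of each stage, satisfies the reverse inequality. Indeed, an interval of length $2^{-k}$ meets at most two intervals of stage $j-1$, so this measure has $\mu(Q)\le4^n2^{-nj}$.

Now multiply by $2^{kd(p-1)}$ and sum over $k$. Since $l_{j-1}>2l_j$, the sum of $2^{kd(p-1)}$ over $l_j\le2^{-k}<l_{j-1}$ is comparable to $l_j^{-d(p-1)}$ if $d>0$, and to $\log(l_{j-1}/l_j)$ if $d=0$. By Proposition 4, $K$ is $((d-n)/p',p)$-null exactly when
$$\begin{aligned}
\sum_j\big(2^{nj}l_j^d\big)^{1-p}&=\infty&&\text{if }0<d<n,\\
\sum_j2^{nj(1-p)}\log(l_{j-1}/l_j)&=\infty&&\text{if }d=0.
\end{aligned}\tag{5}$$

The following examples are variants of those in [HM]. Given the desired set $T$, choose $c_j$ and $b_j$ from the table, where $\kappa=p_*-1$.

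| $T$ | $c_j$ (for $0<d<n$) | $b_j$ (for $d=0$) |
|---|---|---|
| $\emptyset$ | $e^{\sqrt j}$ | $j$ |
| $(1,p_*)$ | $(j\log^2j)^{1/\kappa}$ | $1+j^{-2}2^{n\kappa j}$ |
| $(1,p_*]$ | $j^{1/\kappa}$ | $2^{n\kappa j}$ |
| $(1,\infty)$ | $1$ | $2^{j^2}$ |

For $0<d<n$, set $l_j=(2^{-nj}c_{j+J}/c_J)^{1/d}$. Since $c_{j+1}/c_j\to1$ and $2^{-n/d}<1/2$, a large fixed $J$ ensures $l_j<l_{j-1}/2$. For $d=0$, set $l_j=e^{-b_j}l_{j-1}$, which is admissible because $b_j\ge1$. In each case, the series in (5) diverges exactly for $p\in T$.

It remains to check the dimension. For $\delta>d$ we have $2^{nj}l_j^\delta\to0$, so $\dim K\le d$, and $K$ has measure zero. For $0<\delta<d$, the sequence $2^{nj}l_j^\delta$ grows exponentially. Then (5), with $\delta$ in place of $d$, and Theorem A(i) give $\dim K\ge\delta$. Thus $\dim K=d$ and $T_K=T$.

Finally, for $d=n$ take $l_j=2^{-j}/(j+1)$. Then $K$ has Lebesgue measure $\lim_j(2^jl_j)^n=0$, and the same lower bound gives $\dim K=n$. ∎

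## Appendix. Frostman's lemma from Lemma 1

This textbook result [Ma, Chapter 8] was used only in Theorem A(ii).

**Frostman's lemma.** *If $E$ is Borel and $0<\delta<\dim E$, there is a measure $\mu$ on $E$ with $\mu(B(x,r))\lesssim r^\delta$ for all $x$ and $r>0$.*

*Proof.* Suppose first that $K\subset E$ is closed and $\gamma_\delta(K)>0$. Let $P_k$ be averaging over the cubes of $\mathcal D_k$, and let $v_k=\gamma_\delta(K\cap Q)/\ell(Q)^n$ on each $Q\in\mathcal D_k$. Subadditivity of $\gamma_\delta$ gives $v_k\le P_kv_{k+1}$ and $\int v_0>0$. Since $v_k\le2^{k(n-\delta)}$, Lemma 1 gives a measure on $K$ with $\mu(Q)\le7^n\ell(Q)^\delta$. The bound for balls follows.

If $E$ is closed, take $K=E$. In general we need a weak form of Davies's theorem [Da] to find $K$. We prove it by Choquet's selection argument.

*Step 1. If sets $A_j$ increase to $A\subset Q_0\in\mathcal D_0$ and $0<\alpha<\beta$, then $\gamma_\beta(A)\le\sup_j\gamma_\alpha(A_j)$.*

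Let $c$ exceed the supremum. Cover $A_j$ by a family $\mathcal C_j$ of dyadic subcubes of $Q_0$ with $\sum_{\mathcal C_j}\ell(Q)^\alpha<c$. There are finitely many subcubes of each size. After passing to a diagonal subsequence, there is therefore a family $\mathcal C$ that has, for every $j$, the same cubes of side at least $2^{-j}$ as $\mathcal C_j$. In particular, $\sum_{\mathcal C}\ell(Q)^\alpha\le c$.

For each $J$, the set $A$ is covered by $\mathcal C$ together with the cubes of $\mathcal C_j$ of side less than $2^{-j}$, for $j\ge J$. Hence
$$\gamma_\beta(A)\le c+c\sum_{j\ge J}2^{-j(\beta-\alpha)}.$$
Let $J\to\infty$.

*Step 2. Choice of $K$.*

Fix exponents $\dim E>\delta_0>\delta_1>\dots>\delta$. After intersecting $E$ with a cube of $\mathcal D_0$, we may assume that $E\subset Q_0$ and $\gamma_{\delta_0}(E)>c>0$. Write $E=\pi(\mathbb N^{\mathbb N})$ with $\pi$ continuous. By Step 1, we can successively choose integers $m_1,m_2,\dots$ so that
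$$E_k=\pi\{\sigma:\sigma_i\le m_i\text{ for }i\le k\}\qquad\text{satisfies}\qquad\gamma_{\delta_k}(E_k)>c.$$

The set $K=\pi\{\sigma:\sigma_i\le m_i\text{ for all }i\}$ is a compact subset of $E$. By diagonal extraction of preimages, every sequence $x_k\in E_k$ has a subsequence converging to a point of $K$. So every open set containing $K$ contains some $E_k$.

Consequently, if cubes $Q_i$ cover $K$, the cubes $3Q_i$ cover some $E_k$. Each $3Q_i$ consists of $3^n$ dyadic cubes of side $\ell(Q_i)$, so
$$3^n\sum_i\ell(Q_i)^\delta\ge\gamma_\delta(E_k)\ge\gamma_{\delta_k}(E_k)>c.$$
Hence $\gamma_\delta(K)>0$. ∎
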